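\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newenvironment{claimproof}
{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\acleq}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\tp}{\operatorname{tp}}
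\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Additive covers and preservation of internality]{Additive covers, finite imaginaries and preservation of internality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which additive covers of the complex field eliminate finite imaginaries, and which have the Canonical Base Property (CBP). Apart from two covers internal to the field, only the example of Hrushovski, Palac\'in and Pillay eliminates finite imaginaries. The covers with the CBP are classified, after naming constants, by the closed conjugation-invariant subsets of the absolute Galois group of $\Q$. Applying the same method to a cover of a Hrushovski fusion, we obtain an uncountably categorical theory which preserves internality on intersections but not on quotients. This answers a question of Loesch.
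\end{abstract}

\maketitle

\section{Introduction}

Every type in a stable theory of finite rank can be analysed in minimal types. The Canonical Base Property (CBP) limits the length of this analysis for canonical bases: if $a$ realizes the stationary type $p$, then $\stp(\Cb(p)/a)$ should be almost internal to the family $\p$ of non-locally modular minimal types. Pillay and Ziegler \cite{PZ03} proved this for types of finite rank in differentially closed fields of characteristic zero, and Moosa and Pillay \cite{MP08} studied it abstractly. Chatzidakis \cite{zC12} showed that, under the CBP, a tuple which is almost $\p$-internal over each of two algebraically closed sets remains so over their intersection. Following Loesch \cite{mL20}, we call this \emph{preservation of internality on quotients}. The special case in which one of the two sets is the algebraic closure of the tuple itself is \emph{preservation of internality on intersections}.

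The first theory of finite rank without the CBP is due to Hrushovski, Palac\'in and Pillay \cite{HPP13}. Loesch \cite{mL20} recast it as an \emph{additive cover} $\M_1$ of the complex field. Such a cover has a field sort $P=\CC$ and a sort $S=\CC\times\CC$, and its automorphisms over $P$ form a group of additive maps on $\CC$. For $\M_1$, this is the group of derivations. Call the cover \emph{non-degenerate} if $S$ is not almost $P$-internal. Loesch proved that a non-degenerate additive cover which eliminates finite imaginaries does not preserve internality on quotients, and hence fails the CBP \cite[Theorem 6.7]{mL20}. He raised the question of the converse, and expected that preservation on intersections fails as well. In \cite{mL21}, he extended the theorem to covers of groups of rank one and showed that the CBP also fails in the covers $\M_n$ attached to derivations of order $n$. Further counterexamples appear in \cite{BJ21,LP23}.

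Our first result shows that the hypothesis of Loesch's theorem determines the cover. Covers with the same $\emptyset$-definable sets are identified.

\begin{theoremA}\textup{(Theorem \ref{T:finite})}
Exactly three additive covers eliminate finite imaginaries. Their automorphism groups over $P$ are $0$, $\CC\cdot\id$ and $\Der(\CC)$. The only non-degenerate one is $\M_1$.
\end{theoremA}

In particular, the converse of Loesch's theorem fails for every $\M_n$ with $n\geq2$. The actual dividing line for the CBP is linearity. Let $k=\Q^{\mathrm{alg}}$. To each closed conjugation-invariant subset $\Sigma$ of $\Gal(k/\Q)$ we attach an additive cover $\M_\Sigma$. Its automorphisms over $P$ are the maps which agree on every finite set with a sum of $\gamma$-semilinear maps, with $\gamma$ ranging over $\Sigma$.

\begin{theoremB}\textup{(Theorem \ref{T:CBP})}
For an additive cover $\M$, the following are equivalent:
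\begin{enumerate}[(a)]
\item The CBP holds.
\item Internality is preserved on quotients.
\item After naming the elements $(\theta,0)$ with $\theta$ in $k$, the cover $\M$ coincides with some $\M_\Sigma$.
\end{enumerate}
The set $\Sigma$ is then unique.
\end{theoremB}

Previously, the CBP was known to hold in the degenerate case and when every additive map is an automorphism \cite[Proposition 5.3]{mL20}. These are the cases $\Sigma=\emptyset$ and $\Sigma=\Gal(k/\Q)$. In the other direction, \cite[Proposition 3.3]{mL21} gives a necessary condition for (b). Our proof builds on the ideas of both propositions.

We next turn to intersections. Their preservation fails in $\M_1$ \cite[Proposition 6.3]{mL20}, so Theorem A already confirms Loesch's expectation. In \cite{mL21}, this property was suggested as a possible way to distinguish the covers $\M_n$. It fails in all of them.

\begin{theoremC}\textup{(Proposition \ref{P:poly} and Corollary \ref{C:poly})}
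Suppose that in a non-degenerate additive cover, for some transcendental $x$ and some $n$, the element $(x^n,0)$ is algebraic over $(x,0),\dots,(x^{n-1},0)$ and $P$. Then internality is not preserved on intersections.
\end{theoremC}

Loesch asked whether the two preservation properties are equivalent for theories of finite rank \cite[Question 1]{mL20}. They are not.

\begin{theoremD}\textup{(Theorem \ref{T:example})}
There is an uncountably categorical theory which preserves internality on intersections but not on quotients. In particular, preservation on intersections does not imply the CBP.
\end{theoremD}

The example is a cover of a strongly minimal expansion of a field, obtained from Hrushovski's fusion. We do not settle whether an additive cover of the pure field can separate the two properties.

All four proofs use a vector space whose dual is $\Aut(\M/P)$. Studying a cover through the kernel of its automorphism group is a classical method, see for instance \cite{AZ91}. For a pure field, our vector spaces are semilinear representations of the kind studied by Rovinsky \cite{mR05}, though none of his results is needed.

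\section{Affine covers and internality}

In this section we translate the two preservation properties into linear algebra. We use basic stability theory freely. Tuples may be imaginary.

\begin{definition}
A stable theory of finite Lascar rank \emph{preserves internality on quotients} if
\[\stp(b/\acleq(a_1)\cap\acleq(a_2))\]
is almost $\p$-internal as soon as $\stp(b/a_1)$ and $\stp(b/a_2)$ are. It \emph{preserves internality on intersections} if this holds in the case $a_2=b$.
\end{definition}

\begin{fact}\label{F:Zoe}\textup{(\cite[Lemma 2.3]{zC12}, see also \cite[Proposition 2.12]{mL20})}
A stable theory of finite Lascar rank with the CBP preserves internality on quotients.
\end{fact}

Fix an uncountable strongly minimal expansion $K$ of an algebraically closed field of characteristic zero, in a countable language. It is saturated and eliminates imaginaries. A subset of $K$ is \emph{closed} if it is countable and algebraically closed in the model-theoretic sense. Closed sets are elementary substructures.

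Every type-definable subgroup of $(K^n,+)$ is a vector subspace. Indeed, it is definable by $\omega$-stability, and the scalars preserving it form an infinite definable subring of $K$, which must equal $K$.

Let $X$ be a $\emptyset$-definable set in $K$. The \emph{full structure} has the sorts $P=K$ and $S=X\times K$, the structure of $K$ on $P$, and the two projections of $S$.

\begin{definition}
An \emph{affine cover} is a reduct $\M$ of the full structure, without parameters, which retains the structure on $P$, the projection $\pi:S\to X$ and the action
\[\lambda\star(x,t)=(x,t+\lambda)\]
of $P$ on $S$. It is an \emph{additive cover} if $K=X=\CC$ is the pure complex field and coordinatewise addition on $S$ is $\emptyset$-definable in $\M$.
\end{definition}

The additive covers are those of \cite{mL20}. Fix an affine cover $\M$ for the rest of this section. As a reduct of the full structure, it is saturated and of finite Morley rank, and the structure induced on $P$ is that of $K$. Each fiber of $\pi$ is a principal homogeneous space for $P$, so no model has a proper elementary extension with the same field sort. Hence $\M$ is uncountably categorical, and almost $\p$-internality is the same as almost $P$-internality. By $\omega$-stability, we need only consider countable sets of parameters.

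Given a countable subset $B$ of $\M^{\mathrm{eq}}$, write $B^\flat$ for the closed set $\acleq(B)\cap P$. Stable embeddedness of $P$ has the following standard consequences.

\begin{fact}\label{F:SE}\textup{(\cite[Appendix]{CH99})}
The type $\tp(B/B^\flat)$ implies $\tp(B/P)$. Countable tuples with the same type over $P$ are conjugate under $\Aut(\M/P)$. In particular, the set $B$ is independent from $P$ over $B^\flat$, and an imaginary fixed by $\Aut(\M/P,B)$ is definable over $P,B$.
\end{fact}

An automorphism over $P$ preserves each fiber and commutes with $\star$, so it has the form
\[\sigma_F:(x,t)\mapsto(x,t+F(x))\]
for a function $F:X\to K$. Let $\Gamma$ be the additive group of all functions which arise in this way. Each $\tau$ in $\Aut(K)$ lifts coordinatewise to an automorphism $\hat\tau$ of $\M$. These lifts and the maps $\sigma_F$ generate $\Aut(\M)$.

For $x$ in $X$, let $[x]:\Gamma\to K$ be evaluation at $x$, and let $V$ be the $K$-vector space spanned by these evaluations. Each $F$ in $\Gamma$ gives a linear form on $V$, again denoted by $F$. The group $\Aut(K)$ acts semilinearly on $V$ by
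\[\tau\Big(\sum\lambda_i[x_i]\Big)=\sum\tau(\lambda_i)[\tau(x_i)].\]
Angle brackets denote the $K$-linear span.

\begin{lemma}\label{L:dual}~
\begin{enumerate}[(a)]
\item Every linear form on $V$ comes from an element of $\Gamma$.
\item For each $n$, the set of all $(\bar\lambda,\bar x)$ in $K^n\times X^n$ with $\sum\lambda_i[x_i]=0$ is a union of $\emptyset$-definable sets.
\item A $\emptyset$-definable set of the full structure is $\emptyset$-definable in $\M$ if and only if it is preserved by $\sigma_F$ for all $F$ in $\Gamma$. Thus $\Gamma$ determines $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\bar x$ in $X^n$, put $s_i=(x_i,0)$. By Fact \ref{F:SE},
\[\Gamma_{\bar x}:=\{F(\bar x)\mid F\in\Gamma\}=\{\bar g\in K^n\mid \bar g\star\bar s\equiv_P\bar s\}.\]
The last condition on $(\bar g,\bar x)$ is type-definable over $\emptyset$ in $K$. So $\Gamma_{\bar x}$ is a vector subspace, and is therefore cut out by the linear relations among the $[x_i]$. If $\ell$ is a linear form on $V$, it follows that $x\mapsto\ell([x])$ agrees on each finite set with a member of $\Gamma$. Hence it belongs to $\Gamma$, which proves (a).

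The complement of the set in (b) is defined by
\[\exists\bar g\ \Big(\bar g\in\Gamma_{\bar x}\ \wedge\ \sum\lambda_ig_i\neq0\Big),\]
so it is type-definable over $\emptyset$.

For (c), a $\emptyset$-definable set of the full structure is preserved by every $\hat\tau$. If it is also preserved by every $\sigma_F$, then it is invariant under $\Aut(\M)$, and so it is a union of complete types of $\M$. Since the full structure is saturated, compactness shows that it is $\emptyset$-definable in $\M$. The converse is clear.
\end{proof}

For a closed set $A$, let $V_A$ be the set of \emph{$A$-linear} combinations of the vectors $[x]$ with $x$ in $X(A)$. The distinction between $V_A$ and its span $\spn{V_A}$ will be essential.

\begin{lemma}\label{L:descent}
Let $A$ be a closed set.
\begin{enumerate}[(a)]
\item A finite-dimensional subspace $W$ of $V$ which is invariant under $\Aut(K/A)$ has a basis in $V_A$.
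\item If the closed sets $B,C\supset A$ are independent over $A$, then $\spn{V_B}\cap\spn{V_C}=\spn{V_A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite list of vectors $\sum\lambda_i[x_i]$ is described by the finite tuple of all coefficients and points occurring in it.

For (a), let $c$ describe a list spanning $W$. By Lemma \ref{L:dual}(b), the tuples $c'$ of the same shape which describe a list spanning $W$ form a union of $c$-definable sets. This union contains all realizations of $\tp(c/A)$. By compactness, it contains the set defined by some formula of $\tp(c/A)$, and that set has a point in the model $A$.

For (b), choose in $V_B$ a basis of $\spn{V_B}$ modulo $\spn{V_A}$. It suffices to show that it remains independent modulo $\spn{V_C}$. Otherwise, there are finitely many basis vectors, described by $b$ in $B$, with a non-trivial combination in the span of a list described by $c$ in $C$. By Lemma \ref{L:dual}(b), this property of $(b,c)$ is implied by a formula $\varphi$ in $\tp(b,c)$. As $\tp(c/B)$ is finitely satisfiable in $A$, we have $\varphi(b,c')$ for some $c'$ in $A$. This contradicts the choice of the basis.
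\end{proof}

\begin{lemma}\label{L:W}~
\begin{enumerate}[(a)]
\item For every imaginary $e$ there is a unique subspace $W(e)$ of $V$ such that, for $F$ in $\Gamma$,
\[\sigma_F(e)=e\iff F\text{ vanishes on }W(e).\]
It has a finite basis contained in $V_{e^\flat}$.
\item If $A$ is closed and $v$ lies in $V_A$, there is an imaginary $e$ with $W(e)=\spn v$ and $e^\flat\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=f(\bar s,\bar\alpha)$, where $f$ is $\emptyset$-definable, $\bar s$ lies in $S$ and $\bar\alpha$ in $P$. Set $\bar x=\pi(\bar s)$. The image in $\Gamma_{\bar x}$ of the stabilizer of $e$ is the definable group
\[\{\bar g\in\Gamma_{\bar x}\mid f(\bar g\star\bar s,\bar\alpha)=e\},\]
which is a vector subspace. Let $W(e)$ consist of the vectors $\sum\lambda_i[x_i]$ with $\bar\lambda$ orthogonal to it. This space has the required property, and uniqueness follows from Lemma \ref{L:dual}(a).

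If $\tau$ fixes $e^\flat$ pointwise, then $\hat\tau(e)=\sigma_F(e)$ for some $F$ in $\Gamma$, by Fact \ref{F:SE}. Since $\Gamma$ is abelian,
\[\tau(W(e))=W(\hat\tau(e))=W(\sigma_F(e))=W(e).\]
Lemma \ref{L:descent}(a) now completes the proof of (a).

For (b), write $v=\sum_{i\le n}\lambda_i[x_i]$ with $\bar\lambda,\bar x$ in $A$. The set
\[\Big\{\big((x_1,t_1),\dots,(x_n,t_n)\big)\ \Big|\ \sum\lambda_it_i=0\Big\}\]
is definable in $\M$ over $\bar\lambda$ and the points $(x_i,0)$. Let $e$ be its canonical parameter. Then $\sigma_F$ fixes $e$ exactly when $F(v)=0$. Moreover, $\hat\tau$ fixes $e$ for all $\tau$ in $\Aut(K/A)$. So every element of $e^\flat$ has a finite orbit over $A$, and lies in $A$.
\end{proof}

\begin{proposition}\label{P:internal}
The type $\stp(e/B)$ is almost $P$-internal if and only if $W(e)\subset\spn{V_{B^\flat}}$.
\end{proposition}

\begin{proof}
Suppose that $W(e)\subset\spn{[x_1],\dots,[x_n]}$ with $\bar x$ in $X(B^\flat)$. Choose $\bar s$ above $\bar x$, independent from $e$ over $B$. Every automorphism fixing $\bar s$ and $P$ fixes $e$. Hence $e$ is definable over $\bar s,P$, and its type is $P$-internal.

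Conversely, let $C\supset B$ be independent from $e$ over $B$, with $e$ algebraic over $C,P$. If $F$ in $\Gamma$ vanishes on $V_{C^\flat}$, then each $\sigma_{\lambda F}$ fixes $C$ pointwise, by Lemma \ref{L:W}(a). Thus the elements $\sigma_{\lambda F}(e)$, for $\lambda$ in $K$, cannot be pairwise distinct, and $F$ vanishes on $W(e)$. We obtain $W(e)\subset\spn{V_{C^\flat}}$.

We also have $W(e)\subset\spn{V_D}$, where $D=(B,e)^\flat$. The set $D$ is independent from $C^\flat$ over $B$, and from $B$ over $B^\flat$ by Fact \ref{F:SE}. By transitivity, $D$ and $C^\flat$ are independent over $B^\flat$. Apply Lemma \ref{L:descent}(b).
\end{proof}

\begin{corollary}\label{C:criteria}
The affine cover $\M$ preserves internality on quotients if and only if, for all closed sets $A$ and $B$,
\begin{equation}\tag{Q}\label{Q}
\spn{V_A}\cap\spn{V_B}=\spn{V_{A\cap B}}.
\end{equation}
It preserves internality on intersections if and only if, for all closed sets $A$ and $B$,
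\begin{equation}\tag{I}\label{I}
\spn{V_A}\cap V_B\subset\spn{V_{A\cap B}}.
\end{equation}
\end{corollary}

\begin{proof}
Note that $(\acleq(a_1)\cap\acleq(a_2))^\flat=a_1^\flat\cap a_2^\flat$. By Proposition \ref{P:internal}, condition \eqref{Q} therefore implies preservation on quotients. Condition \eqref{I} implies preservation on intersections, because $W(b)$ has a basis in $V_{b^\flat}$.

For the converses, take $v$ in the left-hand side. After shrinking $A$ and $B$, we may assume that they are the closures of finite tuples. Lemma \ref{L:W}(b) gives an imaginary $e$ with $W(e)=\spn v$. In the case of \eqref{Q}, it is almost internal over $A$ and over $B$, hence over $\acleq(A)\cap\acleq(B)$. In the case of \eqref{I}, we can arrange that $e^\flat\subset B$. Then $e$ is almost internal over $A$, hence over $\acleq(A)\cap\acleq(e)$. In both cases, Proposition \ref{P:internal} places $v$ in $\spn{V_{A\cap B}}$.
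\end{proof}

\section{Finite imaginaries in additive covers}

In this section and the next, $\M$ is an additive cover. Thus $x\mapsto[x]$ is $\Q$-linear. We write
\[k=\Q^{\mathrm{alg}}\qquad\text{and}\qquad\bar V=V/\spn{V_k}.\]
Since $W((x,t))=\spn{[x]}$, Proposition \ref{P:internal} shows that $\M$ is non-degenerate exactly when $\bar V\ne0$.

\begin{example}\label{E:three}
Let $\M_0$ be the additive cover with no further structure. Its group $\Gamma$ consists of all additive maps. We will encounter three expansions.
\begin{itemize}
\item The full structure has $\Gamma=0$.
\item Adding the map $(x,t)\mapsto(1,t/x)$, for $x\neq0$, gives $\Gamma=\CC\cdot\id$.
\item Adding the product $(x,t)\otimes(y,u)=(xy,xu+yt)$ gives the cover $\M_1$, with $\Gamma=\Der(\CC)$.
\end{itemize}
\end{example}

\begin{remark}\label{R:additive}
If an additive map $c:\CC\to\CC$ commutes with $\Aut(\CC/A)$ for some closed $A$, then $c(x)=c(1)x$. Indeed, outside $A$ it is given by a rational function over $A$. This function is additive, hence linear, and every complex number is a difference of two elements outside $A$.
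\end{remark}

\begin{lemma}\label{L:degenerate}
If $\bar V=0$, then $\Gamma$ is $0$ or $\CC\cdot\id$. If $\bar V\neq0$, then $[x_1],\dots,[x_n]$ are linearly independent in $\bar V$ whenever $x_1,\dots,x_n$ are algebraically independent.
\end{lemma}

\begin{proof}
If $\bar V=0$, choose a basis of $V$ in $V_k$. Remark \ref{R:additive} applies to each coordinate of $[x]$, so $[x]=x[1]$ for all $x$. This gives the first assertion.

Suppose now that $[x_n]$ lies in $\spn{V_{\acl(x_1,\dots,x_{n-1})}}$. By Lemma \ref{L:descent}(b), it lies in $\spn{V_k}$. The same then holds for all transcendental elements, and by additivity for all elements. So $\bar V=0$.
\end{proof}

The next proposition recovers the Leibniz rule from a single non-affine rational function. Related results for particular functions are classical in the theory of functional equations; see \cite{eG13} and the references there. The first step of the proof, taking finite differences, comes from \cite{gM88} and is also used in \cite{mL20}. We then use traces to reach the function $1/Z$.

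\begin{proposition}\label{P:Leibniz}
Assume that $\M$ is non-degenerate. Let $g$ in $\Q(Z)$ be a rational function which is not a polynomial of degree at most one, and suppose that $[g(x)]\in\spn{[x],[1]}$ for transcendental $x$. Then, for all $x$ and $y$ in $\CC$,
\[[xy]=x[y]+y[x]-xy[1].\]
\end{proposition}

\begin{proof}
Put $U_x=\spn{[x],[1]}$. Let $N$ be the set of all $f$ in $\Q(Z)$ such that $[f(x)]\in U_x$ for some, equivalently every, transcendental $x$. It is a $\Q$-vector space containing $1$, $Z$ and $g$.

Let $f,h$ be in $N$, with $h$ non-constant. For transcendental $x$, the spaces $U_{h(x)}\subset U_x$ are conjugate, so they have the same dimension and are equal. Hence $N$ contains $f\circ h$. It also contains the trace $\Tr_hf\in\Q(Z)$, which is given by
\[(\Tr_hf)(y)=\sum_{h(\xi)=y}f(\xi)\]
for transcendental $y$. Indeed, each root $\xi$ is transcendental, and $[f(\xi)]\in U_\xi=U_y$.

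\begin{claim*}
The function $Z^2$ belongs to $N$.
\end{claim*}

\begin{claimproof}
The space $N$ is closed under $f\mapsto f(Z+1)-f(Z)$. If $g$ is a polynomial, iterating this operation yields a polynomial of degree two, and we are done.

Otherwise $g$ has a finite pole. A pole with maximal real part survives the difference operation, whereas the polynomial part eventually vanishes. So we may assume that near infinity
\[g(z)=c_0z^{-m}+O(z^{-m-1}),\qquad c_0\neq0,\quad m\geq1.\]
Fix a circle $|z|=r$ enclosing the poles of $g$. Put $h(Z)=g(Z+b)$, where $b>2r$ is an integer. The poles $\eta$ of $h$ lie outside the circle; let $m_\eta$ be their orders. For large $|y|$, the solutions of $h(\xi)=y$ also lie outside the circle, and the form $g\,dh/(h-y)$ is regular at infinity. The residue theorem gives
\[(\Tr_hg)(y)=\sum_\eta m_\eta g(\eta)+\frac1{2\pi i}\oint_{|z|=r}\frac{g(z)h'(z)}{y-h(z)}\,dz
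=c_1+\frac{\kappa}{y}+O(y^{-2}),\]
where $c_1$ does not depend on $y$ and
\[\kappa=\frac1{2\pi i}\oint_{|z|=r}g(z)g'(z+b)\,dz.\]
Both $c_1$ and $\kappa$ are rational, since $\Tr_hg$ lies in $\Q(Z)$.

We check that $\kappa\ne0$ for large $b$. Uniformly on the circle, Taylor's formula gives
\[g'(z+b)=\sum_{j=0}^{m-1}\frac{g^{(j+1)}(b)}{j!}z^j+O(b^{-2m-1}).\]
The integral $\frac1{2\pi i}\oint g(z)z^j\,dz$ is zero for $j<m-1$ and equals $c_0$ for $j=m-1$. Therefore
\[\kappa=\frac{c_0\,g^{(m)}(b)}{(m-1)!}+O(b^{-2m-1}).\]
As $b^{2m}g^{(m)}(b)$ tends to a non-zero limit, we can fix $b$ with $\kappa\neq0$.

The function $u=\Tr_hg-c_1$ lies in $N$ and has a simple zero at infinity. Write $u=p/q$ in lowest terms, with $q=Z^d+q_1Z^{d-1}+\cdots$ and $p=\kappa Z^{d-1}+\cdots$. Summing the roots of $q-p/y$ yields
\[(\Tr_uZ)(y)=-q_1+\kappa/y.\]
So $1/Z$ belongs to $N$. By Hua's identity, so does
\[Z^2+Z=\Big(\frac1Z-\frac1{Z+1}\Big)^{-1}.\qedhere\]
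\end{claimproof}

Write $\equiv$ for congruence modulo $\spn{[1]}$. For transcendental $x$, we have $[x^2]\equiv\mu(x)[x]$. The scalar is unique by Lemma \ref{L:degenerate}, so $\mu$ is given by a function in $\Q(Z)$. Let $x,y$ be algebraically independent. Comparing the coefficients of $[x]$ and $[y]$ in
\[[(x+y)^2]+[(x-y)^2]=2[x^2]+2[y^2]\]
gives $\mu(x+y)+\mu(x-y)=2\mu(x)$ and $\mu(x+y)-\mu(x-y)=2\mu(y)$. Hence $\mu$ is additive, say $\mu=2cZ$, and
\[[xy]\equiv c\,(x[y]+y[x]).\]
Both sides are biadditive, so this congruence extends to all pairs $(x,y)$. Taking $y=1$ shows that $c=1$.

If $[1]=0$, the proof is complete. Otherwise, write $[xy]-x[y]-y[x]=\beta(x,y)[1]$. For fixed $y$, Remark \ref{R:additive} gives $\beta(x,y)=x\beta(1,y)=-xy$.
\end{proof}

\begin{theorem}\label{T:finite}
An additive cover eliminates finite imaginaries if and only if it is one of the three expansions in Example \ref{E:three}.
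\end{theorem}

\begin{proof}
Suppose that $\M$ eliminates finite imaginaries. By Lemmas \ref{L:dual}(c) and \ref{L:degenerate}, we may assume that it is non-degenerate, and must show that $\Gamma=\Der(\CC)$.

Let $x$ be transcendental, and let $e$ be a real canonical parameter of the set $\{(x,0),(-x,0)\}$. The automorphism $\sigma_F$ preserves this set exactly when $F(x)=0$, so $W(e)=\spn{[x]}$. On the other hand, $W(e)$ is spanned by the vectors $[\pi(s)]$, where $s$ runs through the coordinates of $e$ in $S$. One of these projections $y=\pi(s)$ therefore satisfies
\[\spn{[y]}=\spn{[x]}.\]
The element $y$ is transcendental, since $[x]\notin\spn{V_k}$. It is fixed by every field automorphism sending $x$ to $\pm x$. Thus $y=g(x)$ for a non-constant even function $g$ in $\Q(Z)$.

By Proposition \ref{P:Leibniz}, the map $z\mapsto[z]-z[1]$ is a derivation from $\CC$ to $V$. Consequently,
\[[y]=g'(x)[x]+\big(g(x)-xg'(x)\big)[1].\]
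The last coefficient is non-zero, because $g$ is not a scalar multiple of $Z$. So $[1]\in\spn{[x]}$. As $[x]\notin\spn{[1]}$, it follows that $[1]=0$, and every member of $\Gamma$ is a derivation. By Lemmas \ref{L:dual}(a) and \ref{L:degenerate}, members of $\Gamma$ can take arbitrary values on a transcendence basis. Hence $\Gamma=\Der(\CC)$.

Conversely, the full structure eliminates imaginaries, and $\M_1$ eliminates finite imaginaries by \cite[Corollary 4.5]{mL20}. Suppose that $\Gamma=\CC\cdot\id$, and put $L=\pi^{-1}(1)$. The fiber $\pi^{-1}(0)$ is in $\emptyset$-definable bijection with $P$, and its complement with $(P\setminus\{0\})\times L$. So it suffices to code a non-empty finite subset $E$ of $P^m\times L^n$, with $n\geq1$. Let $s\in L$ be the average of the first $L$-coordinates of the members of $E$. Every automorphism preserving $E$ fixes $s$. Taking $s$ as origin identifies $E$ with a subset $E'$ of $P^{m+n}$. Then $s$, together with a code of $E'$ in the field, is a real canonical parameter of $E$.
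\end{proof}

\section{The CBP in additive covers}

Let $G=\Gal(k/\Q)$. The ring $\mathcal A=\CC\otimes_\Q k$ is identified with the ring of locally constant functions $G\to\CC$, by sending $\lambda\otimes\theta$ to $\gamma\mapsto\lambda\gamma(\theta)$. Its ideals correspond bijectively to the closed subsets of $G$. Write $J_\Sigma$ for the ideal of functions vanishing on $\Sigma$.

We view
\[\CC\otimes_\Q\CC=\mathcal A\otimes_k\CC\]
as a complex vector space through its left factor. Its linear forms are the additive maps $F$ on $\CC$, acting by $\lambda\otimes x\mapsto\lambda F(x)$. Let $R$ be the kernel of the surjection
\[\CC\otimes_\Q\CC\longrightarrow\bar V,\qquad\lambda\otimes x\mapsto\lambda[x].\]
It contains $\CC\otimes_\Q k$ and is invariant under the diagonal action of $\Aut(\CC)$. By Lemma \ref{L:dual}(a), its annihilator is the group of members of $\Gamma$ which vanish on $k$.

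\begin{definition}
The cover $\M$ is \emph{linear} if there is a closed subset $\Sigma$ of $G$, its \emph{support}, such that
\[R=J_\Sigma\otimes_k\CC+\CC\otimes_\Q k.\]
\end{definition}

In that case
\begin{equation}\tag{$*$}\label{star}
\bar V=(\mathcal A/J_\Sigma)\otimes_k(\CC/k).
\end{equation}
So $J_\Sigma$ consists of all $r$ with $r\otimes\CC\subset R$, and the support is unique. An automorphism $\tau$ of $\CC$ sends $r\in\mathcal A$ to the function $\gamma\mapsto\tau(r(\tau^{-1}\gamma\tau))$. The invariance of $R$ therefore implies that $\Sigma$ is invariant under conjugation. All such sets occur as supports:

\begin{example}\label{E:Sigma}
Let $\Sigma\subset G$ be closed and conjugation-invariant. The ideal $J_\Sigma$ is spanned by its idempotents, and these lie in $k\otimes_\Q k$. For each $r=\sum_{i\le n}\lambda_i\otimes\theta_i$ in $J_\Sigma$ with $\bar\lambda,\bar\theta$ in $k$, add to $\M_0$ a predicate for the set of all tuples
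\[\big(\gamma(\bar\lambda),\gamma(\bar\theta),x,(\gamma(\theta_1)x,t_1),\dots,(\gamma(\theta_n)x,t_n)\big)\]
with $\gamma\in G$, $x\in\CC$ and $\sum\gamma(\lambda_i)t_i=0$. This set is $\emptyset$-definable in the full structure. It is preserved by $\sigma_F$ exactly when $F$ annihilates $\gamma(r)\otimes\CC$ for every $\gamma$. Hence the group of the resulting cover $\M_\Sigma$ is the annihilator of $J_\Sigma\otimes_k\CC$, and $\M_\Sigma$ is linear with support $\Sigma$.

The annihilator of $J_{\{\gamma\}}\otimes_k\CC$ consists of the additive maps with $F(\theta x)=\gamma(\theta)F(x)$ for $\theta$ in $k$. Since $J_\Sigma=\bigcap_{\gamma\in\Sigma}J_{\{\gamma\}}$, we recover the description given in the introduction. For instance, if $L/\Q$ is Galois and $\Sigma=\Gal(k/L)$, the group consists of the $L$-linear maps. In particular, there are continuum many covers $\M_\Sigma$.
\end{example}

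\begin{remark}
Naming the elements $(\theta,0)$, for $\theta$ in $k$, turns $\M$ into an affine cover of the field $\CC$ with constants for $k$. The group of this cover is the annihilator of $R$. By Lemma \ref{L:dual}(c), the cover $\M$ is thus linear with support $\Sigma$ if and only if it coincides with $\M_\Sigma$ once these elements are named.
\end{remark}

\begin{theorem}\label{T:CBP}
For an additive cover $\M$, the following are equivalent:
\begin{enumerate}[(a)]
\item The CBP holds.
\item Internality is preserved on quotients.
\item The cover is linear.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact \ref{F:Zoe} gives (a)$\Rightarrow$(b).

Assume (b). The set
\[J=\{r\in\mathcal A\mid r\otimes\CC\subset R\}\]
is an ideal, and we must show that $R\subset J\otimes_k\CC+\CC\otimes_\Q k$. Modulo $\CC\otimes_\Q k$, any element of $R$ can be written as
\[\sum_{i=1}^nr_i\otimes\alpha_i,\]
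where the $r_i$ lie in $\mathcal A$ and $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $k$. As in \cite[Proposition 3.3]{mL21}, we translate this relation by a generic tuple. Choose a closed set $C$ containing $\bar\alpha$ such that all $r_i$ lie in $C\otimes_\Q k$. Let $a_1,\dots,a_n$ be algebraically independent over $C$, and put
\[b_i=a_i+\alpha_i,\qquad A=\acl(\bar a),\qquad B=\acl(\bar b).\]
The following is a special case of \cite[Lemma 2.9]{mL21}; we include a direct proof.

\begin{claim*}
The intersection $A\cap B$ equals $k$.
\end{claim*}

\begin{claimproof}
Let $c\in A\cap B$. In $\Omega_{\CC/k}$, write $dc=\sum u_i\,da_i=\sum u_i'\,db_i$, with $u_i$ in $A$. The images of $da_i$ and $db_i$ in $\Omega_{\CC/C}$ coincide and are linearly independent. So $u_i=u_i'$, and $\sum u_i\,d\alpha_i=0$. The forms $d\alpha_i$ in $\Omega_{C/k}$ are linearly independent over $k$. Since $A$ and $C$ are linearly disjoint over $k$, they remain so over $A$. Hence $dc=0$, that is, $c\in k$.
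\end{claimproof}

The image $v$ of $\sum r_i\otimes a_i$ in $V$ belongs to $\spn{V_A}$. Modulo $\spn{V_k}$, it equals the image of $\sum r_i\otimes b_i$, so it also belongs to $\spn{V_B}$. By Corollary \ref{C:criteria} and the claim, $v$ lies in $\spn{V_k}$. In other words,
\[\sum r_i\otimes a_i\in R.\]
By invariance, this holds for every tuple $\bar a$ generic over $C$. Every tuple in $\CC^n$ is a difference of two generic ones, so it holds for all $\bar a$. Therefore each $r_i$ lies in $J$, which proves (c).

Assume now (c). Under \eqref{star}, the image of $\spn{V_A}$ is $(\mathcal A/J_\Sigma)\otimes_k(A/k)$. Tensoring over a field commutes with intersections, so \eqref{Q} holds. To deduce the CBP, we adapt the argument of \cite[Proposition 5.3]{mL20}.

Let $p$ be a stationary type. By $\omega$-stability, we may regard $\Cb(p)$ as a single imaginary $b$. Choose a closed set $B$ such that $b$ is definable over the elementary substructure $N=(B,B\times B)$. Let $a$ realize the type over $N$ parallel to $p$, and put $A=a^\flat$. By Proposition \ref{P:internal}, it suffices to show that $W(b)\subset\spn{V_{A\cap B}}$.

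Suppose not. Since $b^\flat\subset B$, Lemma \ref{L:W}(a) gives a vector $v$ in $W(b)\cap V_B$ outside $\spn{V_{A\cap B}}$. Choose in $V_B$ a basis of $\spn{V_B}$ which contains $v$ as well as a basis of $\spn{V_{A\cap B}}$. The coordinates of any element of $V_B$ are fixed by $\Aut(\CC/B)$, so they lie in $B$. By \eqref{Q}, the coordinate function of $v$ extends to a linear form $F$ on $V$ which vanishes on $\spn{V_A}$.

We have $F(B)\subset B$, so $\sigma_F(N)=N$. Moreover $\sigma_F(a)=a$, because $W(a)\subset\spn{V_A}$. Hence $\sigma_F$ preserves $\tp(a/N)$ and fixes its canonical base $b$. This contradicts $F(v)=1$.
\end{proof}

\section{Preservation of internality on intersections}

We first show that a polynomial relation in an additive cover prevents preservation on intersections. The configuration, a curve together with a tangent line, is modelled on \cite[Proposition 6.3]{mL20}. Corollary \ref{C:criteria} allows us to treat relations of all orders at once.

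\begin{proposition}\label{P:poly}
Let $\M$ be a non-degenerate additive cover. If the vectors $[x],[x^2],[x^3],\dots$ are linearly dependent in $\bar V$ for transcendental $x$, then $\M$ does not preserve internality on intersections.
\end{proposition}

\begin{proof}
Let $n\geq2$ be minimal such that $[x],\dots,[x^n]$ are dependent in $\bar V$. In the ring $\CC\otimes_\Q\CC$, put $\nabla z=1\otimes z-z\otimes1$. These elements span, as a vector space, the kernel $\mathfrak m$ of the multiplication map, and $\nabla$ is a derivation modulo $\mathfrak m^2$.

\begin{claim*}
The ideal $\mathfrak m^n$ is contained in $R$.
\end{claim*}

\begin{claimproof}
There is a unique monic polynomial $\Phi_x(Z)=\sum_{i=1}^n\lambda_iZ^i$ with $\sum\lambda_i[x^i]=0$ in $\bar V$. Its coefficients lie in $\Q(x)$, by uniqueness. For rational numbers $q\neq0$ and $b$, uniqueness also shows that $\Phi_{qx+b}(qZ+b)-q^n\Phi_x(Z)$ does not depend on $Z$. Write $\Phi_x(Z)=\sum_j\psi_j(x)(Z-x)^j$. Then
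\[q^j\psi_j(qx+b)=q^n\psi_j(x)\qquad\text{for }j\geq1.\]
Taking $q=1$, we see that these rational functions $\psi_j$ are constant. Taking $q=2$, we see that they vanish for $0<j<n$. Thus $(\nabla x)^n\in R$. For algebraic $x$ this holds trivially. By polarization, every product $\nabla x_1\cdots\nabla x_n$ lies in $R$, and these products span $\mathfrak m^n$.
\end{claimproof}

Choose algebraically independent $\beta_0,\beta_1,\beta_2,x$ and set
\[y=\beta_0+\beta_1x+\beta_2x^2,\qquad u=\beta_1+2\beta_2x.\]
Let $A=\acl(\beta_0,\beta_1,\beta_2)$ and $B=\acl(x,y,u)$. The elements $x,y,u,\beta_2$ are algebraically independent, so there is a derivation $D$ vanishing on $B$ with $D\beta_2=1$. It satisfies $D\beta_1=-2x$ and $D\beta_0=x^2$. For $c$ in $A\cap B$, we get
\[0=Dc=\frac{\partial c}{\partial\beta_0}x^2-2\frac{\partial c}{\partial\beta_1}x+\frac{\partial c}{\partial\beta_2}.\]
The partial derivatives lie in $A$, over which $x$ is transcendental, so they all vanish. Hence $A\cap B=k$.

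Let $v\in V_B$ be the image of $(\nabla y-u\nabla x)^{n-1}$. Since
\[\nabla y-u\nabla x\equiv\nabla\beta_0+x\nabla\beta_1+x^2\nabla\beta_2\pmod{\mathfrak m^2},\]
the claim shows that $v\in\spn{V_A}$. If \eqref{I} held, then $(\nabla y-u\nabla x)^{n-1}$ would lie in $R$. The same would be true with $u$ replaced by any of its infinitely many conjugates over $x,y$. By interpolation, $(\nabla x)^{n-1}$ would lie in $R$, contrary to the minimality of $n$.
\end{proof}

The group of the cover $\M_n$ from \cite[Section 4]{mL21} consists of the additive maps which annihilate $(\nabla x)^{n+1}$ for all $x$. It contains the derivations, so $\M_n$ is non-degenerate.

\begin{corollary}\label{C:poly}
A non-degenerate additive cover does not preserve internality on intersections if, for some transcendental $x$ and some $n$, the element $(x^n,0)$ is algebraic over $(x,0),\dots,(x^{n-1},0),P$. This applies to each of the covers $\M_1,\M_2,\dots$, and hence to any non-degenerate additive cover which eliminates finite imaginaries.
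\end{corollary}

\begin{proof}
By Fact \ref{F:SE} and Lemma \ref{L:dual}(a), the hypothesis is equivalent to $[x^n]\in\spn{[x],\dots,[x^{n-1}]}$. Apply Proposition \ref{P:poly} and Theorem \ref{T:finite}.
\end{proof}

We now construct an affine cover which satisfies \eqref{I} but not \eqref{Q}. Its linear relations will be indexed by the edges of a sparse hypergraph, in such a way that an edge can be read off from the coefficients of its relation. The hypergraph is Hrushovski's strongly minimal set in arity four.

Consider a structure with a symmetric relation $H$ on quadruples of distinct elements. We view $H$ as a family of four-element sets, called \emph{edges}. For a subset $A$ and a finite set $Y$, put
\[\delta(Y/A)=|Y\setminus A|-\big|\{h\in H\mid h\subset A\cup Y,\ h\not\subset A\}\big|.\]

\begin{fact}\label{F:abinitio}\textup{(\cite{eH93}; see \cite[Section 2]{EF12} for arbitrary arity)}
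There is a strongly minimal theory $T_H$ in the language $\{H\}$, in which $H$ has Morley rank three, such that the following hold for every algebraically closed set $A$ and all finite sets $Y,Y'$.
\begin{enumerate}[(a)]
\item The dimension $\dim(Y/A)$ is the minimum of $\delta(Y_1/A)$ over all finite $Y_1\supset Y$.
\item If $\delta(Y/A)=\dim(Y/A)$ and $\delta(Y'/A)=\dim(Y'/A)$, then every isomorphism $A\cup Y\to A\cup Y'$ over $A$ is elementary.
\end{enumerate}
\end{fact}

A strongly minimal theory has the \emph{definable multiplicity property} (DMP) if, for every formula $\varphi(x,b)$, some formula in $\tp(b)$ ensures that $\varphi(x,b')$ has the same Morley rank and degree as $\varphi(x,b)$.

\begin{fact}\label{F:fusion}\textup{(\cite{eH92})}
Algebraically closed fields have the DMP. The union of two strongly minimal theories with the DMP, in disjoint countable languages, has a strongly minimal completion.
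\end{fact}

The next lemma is folklore. We give the argument for completeness.

\begin{lemma}\label{L:DMP}
The theory $T_H$ has the DMP.
\end{lemma}

\begin{proof}
We first show that every type $\tp(a/M)$ of rank $n$ over a model contains a formula $\theta(x,c)$ such that each instance $\theta(x,c')$ has either rank less than $n$, or rank $n$ and degree one.

Choose a finite set $Y$ containing $a$ with $\delta(Y/M)=n$, and let $y$ enumerate $Y\setminus M$. Let $c$ enumerate the elements of $M$ which occur in $a$ or lie on one of the finitely many edges counted by $\delta(Y/M)$. Let $\psi(y,c)$ express that these edges are present and that the entries of $yc$ are pairwise distinct.

Suppose that $\psi(y',c')$ holds, with $c'$ in a model $M'$. Let $y_0$ be the subtuple of $y$ corresponding to the entries of $y'$ in $M'$. Counting the prescribed edges gives
\[\dim(y'/M')\leq\delta(y'/M')\leq\delta(y/M)-\delta(y_0/M)\leq n-\dim(y_0/M).\]
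If $\dim(y'/M')=n$, then $y_0$ is empty, only the prescribed edges contribute to $\delta(y'/M')$, and $\delta(y'/M')=\dim(y'/M')$. By Fact \ref{F:abinitio}(b), this determines $\tp(y'/M')$. Since $a$ consists of entries of $yc$, the corresponding projection of $\psi$ is the desired formula $\theta$.

Now let $\varphi(x,b)$ have rank $n$ and degree $m$. Choose formulas $\theta_i(x,c_i)$ as above for its $m$ generic types over a model. Consider the condition on $b'$ that there exist $c_1',\dots,c_m'$ such that the sets $\varphi(x,b')\wedge\theta_i(x,c_i')$ have rank $n$ and partition $\varphi(x,b')$ up to sets of smaller rank. This condition is first-order, by definability of Morley rank. It holds for $b$, and it forces rank $n$ and degree $m$.
\end{proof}

By Fact \ref{F:fusion} and Lemma \ref{L:DMP}, there is an uncountable strongly minimal structure $K=(K,+,\cdot,H)$ which is both an algebraically closed field of characteristic zero and a model of $T_H$. From now on, closed sets and dimension refer to $K$.

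\begin{lemma}\label{L:sparse}~
\begin{enumerate}[(a)]
\item Let $A$ be closed, and let $\mathcal H$ be a non-empty finite family of edges, none contained in $A$. Then some $x\notin A$ lies on at least one and at most four members of $\mathcal H$.
\item There is an edge of dimension three over $\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\bigcup\mathcal H\setminus A$. The set $A$ is algebraically closed in the reduct to $\{H\}$, so Fact \ref{F:abinitio}(a) gives $0\leq\delta(Y/A)\leq|Y|-|\mathcal H|$. There are thus at most $4|Y|$ incidences between $Y$ and $\mathcal H$, which proves (a).

In a strongly minimal structure, the Morley rank of a set is determined by applying the quantifier $\exists^\infty$ repeatedly to its coordinate projections. So $H$ still has rank three in $K$, which proves (b).
\end{proof}

Let $\Lambda$ be the set of monomials of degree at most seven in four variables, identified with a finite set of integers in $K$. For an edge $h$, let $\nu(h)\in K^\Lambda$ list the values of these monomials at the four elementary symmetric functions of $h$. Among eight distinct points of $K^4$, each can be separated from the others by a product of seven affine forms. Therefore:
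\begin{equation}\tag{$\dagger$}\label{dagger}
\text{the vectors $\nu(h)$ of at most eight distinct edges are linearly independent.}
\end{equation}

Put $X=K\times\Lambda$. Let $\mathcal N$ be the affine cover of $K$ with a single additional predicate. It holds for the tuples
\[\big((x_j,m),t_{j,m}\big)_{1\le j\leq4,\ m\in\Lambda}\]
such that $h=\{x_1,x_2,x_3,x_4\}$ is an edge and $\sum_{j,m}\nu(h)_m\,t_{j,m}=0$.

\begin{theorem}\label{T:example}
The uncountably categorical structure $\mathcal N$ preserves internality on intersections but not on quotients. In particular, it does not have the CBP.
\end{theorem}

\begin{proof}
Identify the free vector space on $X$ with the space of finitely supported functions $w:K\to K^\Lambda$. For an edge $h$, let $\rho_h$ be the function with value $\nu(h)$ on $h$ and $0$ elsewhere. The map $\sigma_F$ preserves the predicate of $\mathcal N$ exactly when the linear extension of $F$ annihilates every $\rho_h$. Hence $V$ is the quotient of our space by the span of the $\rho_h$.

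The elements of $\spn{V_A}$ are the classes of the functions with support in $A$. Those of $V_A$ are the classes of the functions with support in $A$ and values in $A^\Lambda$.

\smallskip\noindent\emph{Condition \eqref{I} holds.}
Let $v\in\spn{V_A}\cap V_B$. There are a representative $w$ of $v$ with support in $B$ and values in $B^\Lambda$, a finite family $\mathcal H$ of edges, and scalars $\kappa_h$ such that
\[w-\sum_{h\in\mathcal H}\kappa_h\rho_h\]
has support in $A$. Choose all these data so that $|\mathcal H|$ is minimal. Then each $\kappa_h$ is non-zero, and no member of $\mathcal H$ is contained in $A$.

Suppose that $\mathcal H$ is not empty. Take $x\notin A$ as in Lemma \ref{L:sparse}(a), and let $h_1,\dots,h_j$ be the members of $\mathcal H$ through $x$, where $1\le j\le4$. Then
\[\sum_{i\leq j}\kappa_{h_i}\nu(h_i)=w(x)\in B^\Lambda.\]
So for every $\tau$ in $\Aut(K/B)$,
\[\sum_{i\leq j}\tau(\kappa_{h_i})\,\nu(\tau(h_i))=\sum_{i\leq j}\kappa_{h_i}\nu(h_i).\]
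By \eqref{dagger}, the automorphism $\tau$ permutes the pairs $(h_i,\kappa_{h_i})$. As $B$ is closed, it contains $\kappa_{h_1}$ and the four points of $h_1$. We may therefore replace $w$ by $w-\kappa_{h_1}\rho_{h_1}$ and remove $h_1$ from $\mathcal H$, contradicting minimality.

Thus $\mathcal H$ is empty, and $w$ has support in $A\cap B$, as required.

\smallskip\noindent\emph{Condition \eqref{Q} fails.}
Let $h_0=\{x_1,x_2,y_1,y_2\}$ be an edge of dimension three, and put
\[A=\acl(x_1,x_2),\qquad B=\acl(y_1,y_2),\qquad C=A\cap B.\]
Let $w$ take the value $\nu(h_0)$ at $x_1$ and $x_2$, and $0$ elsewhere. It has support in $A$, while $w-\rho_{h_0}$ has support in $B$. So its class $v$ lies in $\spn{V_A}\cap\spn{V_B}$.

Suppose that $v\in\spn{V_C}$. Then some function
\[w-\kappa\rho_{h_0}-\sum_{h\in\mathcal H}\kappa_h\rho_h\]
has support in $C$. We may assume that $h_0\notin\mathcal H$, that each $\kappa_h$ is non-zero, and that no member of $\mathcal H$ is contained in $C$. If $\mathcal H$ were not empty, we could evaluate at a point outside $C$ given by Lemma \ref{L:sparse}(a). This would yield a non-trivial linear relation among the vectors $\nu(h)$ of at most five edges, contrary to \eqref{dagger}.

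Hence $w-\kappa\rho_{h_0}$ has support in $C$. Its value is $(1-\kappa)\nu(h_0)$ at $x_1,x_2$ and $-\kappa\nu(h_0)$ at $y_1,y_2$. So one of these two pairs lies in $C$. Then $h_0$ is contained in $A$ or in $B$, and has dimension at most two, a contradiction.

\smallskip
The theorem now follows from Corollary \ref{C:criteria} and Fact \ref{F:Zoe}.
\end{proof}

In the terminology of \cite[Theorem A]{mL20}, every stationary almost $\p$-internal type of $\mathcal N$ is good, but not every such type is special. The proof depends on the sparseness of $H$, for which we have no substitute in the pure field. For additive covers, Theorem \ref{T:CBP} and Proposition \ref{P:poly} leave the following open.

\begin{question}
Is there a non-linear additive cover of $\CC$ which preserves internality on intersections?
\end{question}

\end{document}
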